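\documentclass[11pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mtheorem}{Maximal Theorem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\begin{document}

\title{Liouville theorems for superlinear parabolic problems
via the maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Quittner's theorem that the equation
$$ u_t-\Delta u=u^p \qquad\hbox{in }\ \R^n\times\R $$
has no positive classical solution, bounded or not, if $p>1$ and $(n-2)p<n$.
Besides calculus, the proof uses only the $L^2$ bound for the
Hardy--Littlewood maximal function. It needs no doubling lemma,
compactness argument, regularity theory, similarity variables,
Bochner identity or elliptic Liouville theorem, and it also applies to
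homogeneous gradient systems. With the Gidas--Spruck theorem as an additional
input, a change in one lemma gives the optimal range $(n-2)p<n+2$ for the
scalar equation. Finally, we obtain the corresponding theorem for the
boundary condition $\partial u/\partial\nu=u^q$ from three test functions.
\end{abstract}

\section{Introduction}
\label{intro}

This paper concerns the three model problems of Quittner \cite{Q16}
and their Liouville theorems, which exclude positive solutions existing
for all $t\in\R$. The theorems are known; our aim is to prove them simply.
A solution $u$ is called classical if $u$, $\nabla u$, $D^2u$ and $u_t$
are continuous, up to the boundary if there is one.

\paragraph{Nonlinear heat equation.}
We begin with the equation
\begin{equation} \label{eq-u}
 u_t-\Delta u=u^p \qquad\hbox{in }\ \R^n\times\R,
\end{equation}
where $n\geq1$. Our main purpose is to give a new proof of
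\cite[Theorem~1]{Q16}, which we state for nonnegative solutions.

\begin{theorem} \label{thm1}
If $p>1$ and $(n-2)p<n$, then every nonnegative classical solution
of \eqref{eq-u} vanishes identically.
\end{theorem}

The earlier proofs fall into two main groups.
Those in the first group construct a stationary solution as a limit.
In \cite{Q16} one passes to a bounded solution by the doubling lemma of
\cite{PQS} and parabolic compactness. One then estimates the energy of
Giga and Kohn \cite{GK} in similarity variables and takes a second limit, which
contradicts the elliptic theorem of Gidas and Spruck \cite{GS}.
By iterating the energy estimates, Quittner \cite{Q21} later reached the optimal
range $(n-2)p<n+2$. Guo, Ouyang and Xie \cite{GOX}, working with
$(\partial_t-\Delta)^s$, replace similarity variables by a local energy
inequality, a covering of level sets and an iteration. They still use
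doubling, compactness and an elliptic Liouville theorem.

The proofs in the second group rest on weighted identities of Bochner type.
Bidaut-V\'eron \cite{BV} obtained in this way a universal local bound for
$\iint u^{2p}$ when $(n-1)^2p<n(n+2)$. Wu and Zhou \cite{WZ} extended the bound
to all subcritical $p$, on manifolds with nonnegative Ricci curvature.
The simplest proof known to us, and the one closest to ours, is that of
Song and Wu \cite[Sections 2.2--2.3]{SW}, which also covers manifolds and all
subcritical $p$. They view \eqref{eq-u} at a fixed time as an elliptic equation
with forcing $u_t$. A Bochner inequality with suitably tuned weights bounds
a power of $u$ by $\int u_t^2$, and a local energy inequality closes
the estimate. They conclude by a doubling argument and the parabolic
mean value inequality.

We keep the combination of a fixed-time estimate with a local energy
inequality from \cite{SW}; in particular, Step~2 of our proof is the standard
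computation found in the proof of \cite[Lemma~2.2]{SW}.
The new part is the fixed-time estimate. It is a localized form of the
inequality
\begin{equation} \label{model}
 \|v^p\|_2\leq\eps\|\Delta v\|_2+C_\eps\|(\Delta v+v^p)^+\|_2,
 \qquad 0\leq v\in C_c^2(\R^n),
\end{equation}
and it holds for a simple reason. Suppose $v(0)=1$. If no average of
$|\Delta v|$ over a ball centered at $0$ is large, then $v^p$ has a definite
mass in the unit ball. When $(n-2)p<n$, a single test function shows that
$(\Delta v+v^p)^+$ then has a definite mass as well.
After scaling, this alternative bounds $v^p$ pointwise by two maximal functions.
The argument works at every point, so there is no need to find points
near which $v$ is bounded. This is why doubling and compactness disappear,
and no Bochner identity has to take their place.

The test function just mentioned is the classical one for elliptic
inequalities, see \cite{MP}. Controlling the small scales by a maximal function
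is an idea of Hedberg \cite{He}. The principle that a large value of $u$
forces some dissipation nearby is already present, for locally bounded
rescaled solutions, in \cite{Q16,Q21,GOX,SW}.

The restriction $(n-2)p<n$ is needed only in Lemma~\ref{lem} below.
If we allow ourselves to quote \cite{GS}, then a variant of that lemma gives
a short proof of \cite[Theorem~1]{Q21} as well.

\begin{theorem} \label{thm2}
The conclusion of Theorem~\ref{thm1} holds whenever $p>1$ and $(n-2)p<n+2$.
\end{theorem}

\paragraph{Vector valued case.}
Since \eqref{model} contains only the positive part of $\Delta v+v^p$,
it can be applied to a linear combination of the components of a system. Let
$U=(u_1,\dots,u_m)$ solve
\begin{equation} \label{eq-U}
 U_t-\Delta U=F(U) \qquad\hbox{in }\ \R^n\times\R.
\end{equation}
We assume that, for some $G\in C^1(\R^m)$ and $\xi\in(0,\infty)^m$,
\begin{equation} \label{F}
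\left.\begin{aligned}
 &F=\nabla G,\qquad F(\lambda U)=\lambda^pF(U)\quad\hbox{for }\ \lambda>0,\\
 &\xi\cdot F(U)>0\quad\hbox{for }\ U\in[0,\infty)^m\setminus\{0\}.
\end{aligned}\quad\right\}
\end{equation}
The hypotheses of \cite[Theorem~3]{Q16} imply \eqref{F}, so that result is
contained in the next one.

\begin{theorem} \label{thmU}
If $p>1$, $(n-2)p<n$ and \eqref{F} holds, then zero is the only classical
solution of \eqref{eq-U} with nonnegative components.
\end{theorem}

\paragraph{Nonlinear boundary conditions.}
The last problem is
\begin{equation} \label{eq-bc}
 u_t=\Delta u\quad\hbox{in }\ \R^n_+\times\R,\qquad
 u_\nu=u^q\quad\hbox{on }\ \partial\R^n_+\times\R,
\end{equation}
where $\R^n_+=\{(x_1,\tilde x)\in\R\times\R^{n-1}:x_1>0\}$ and $u_\nu=-u_{x_1}$.
The following statement is \cite[Theorem~5]{Q16}; for the optimal range of $q$
see \cite{Qbc}.

\begin{theorem} \label{thmbc}
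If $q>1$ and $(n-2)q<n-1$, then no bounded positive function is a classical
solution of \eqref{eq-bc}.
\end{theorem}

Here boundedness is a hypothesis, and even the maximal function is unnecessary.
We follow the plan of \cite{Q16}, which is to show that $u_t\equiv0$,
but use a cutoff that decreases linearly in $x_1$. This removes the
gradient bound, the monotonicity in $x_1$, the similarity variables and
the elliptic theorem used there.

\section{Proof of Theorems~\ref{thm1}, \ref{thm2} and \ref{thmU}}
\label{sec-proof}

We write $B_r(x)$ for balls in $\R^n$, $B_r:=B_r(0)$, $\avg{h}{B}$ for the
average of $h$ over $B$, $h^+:=\max(h,0)$, and $\|\cdot\|_r$ for the norm in
$L^r(\R^n)$. Put
$$ a:=\frac{2p}{p-1}. $$
Then $a>2$ and $(a-2)p=a$. Moreover,
$$ (n-2)p<n\iff n<a,\qquad\quad (n-2)p<n+2\iff n+2<2a. $$
The only result quoted in the proofs of Theorems~\ref{thm1} and \ref{thmU}
is the following one.

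\begin{mtheorem}
{\rm (see \cite[Chapter I, Theorem 1]{St}).}
Let $Mh(x):=\sup_{\rho>0}\avg{|h|}{B_\rho(x)}$ and $1<r<\infty$.
Then $\|Mh\|_r\leq C(n,r)\|h\|_r$ for all $h\in L^r(\R^n)$.
\end{mtheorem}

\begin{lemma} \label{lem}
Let $p>1$, $(n-2)p<n$ and $K\geq1$. There exist $L\geq2$ and $\delta>0$,
depending only on $n,p,K$, with the following property.
If $0\leq v\in C^2(\R^n)$, $v(0)=1$ and
\begin{equation} \label{hyp}
 \avg{|\Delta v|}{B_r}\leq K\qquad\hbox{for all }\ r\in(0,L],
\end{equation}
then
\begin{equation} \label{concl}
 \avg{(\Delta v+v^p)^+}{B_L}\geq\delta.
\end{equation}
\end{lemma}

{\it Proof.\/}
The mean $\bar v(r)$ of $v$ over $\partial B_r$ satisfies
$\bar v'(r)=\frac rn\avg{\Delta v}{B_r}$. Hence \eqref{hyp} gives
\begin{equation} \label{mean}
 |\bar v(r)-1|\leq Kr^2/2\qquad\hbox{for }\ r\leq L.
\end{equation}
In particular $\bar v(r)\geq1/2$ for $r\leq K^{-1/2}$, and by Jensen's inequality
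$$ \int_{B_1}v^p\geq\eta:=2^{-p}K^{-n/2}|B_1|. $$
The $C^2$ function $\varphi(x):=\bigl((1-|x|^2/L^2)^+\bigr)^a$ satisfies
$|\Delta\varphi|\leq C(n,p)L^{-2}\varphi^{1/p}$. By Young's inequality,
$$ \begin{aligned}
 \int v^p\varphi&=\int(\Delta v+v^p)\varphi-\int v\Delta\varphi\\
 &\leq\int_{B_L}(\Delta v+v^p)^+ +\frac12\int v^p\varphi+C(n,p)L^{n-a}.
\end{aligned} $$
As $\varphi\geq2^{-a}$ in $B_1$, we obtain
$$ \int_{B_L}(\Delta v+v^p)^+\geq 2^{-a-1}\eta-C(n,p)L^{n-a}. $$
Since $n<a$, the right-hand side is positive for a large $L=L(n,p,K)$.
Dividing it by $|B_L|$ gives $\delta$.
\qed

\vskip5mm
{\it Proof of Theorem~\ref{thm1}.\/}
Let $u\geq0$ be a classical solution of \eqref{eq-u} and let
$$ \zeta(x,t):=(1-|x|^2-t^2)^+. $$
Since $\zeta$ has compact support, all the terms absorbed below are finite.

\medskip
{\it Step 1: an estimate at a fixed time.\/}
Fix $t$ and write $\zeta=\zeta(\cdot,t)$.
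We claim that for every $\eps>0$ and every nonnegative $v\in C^2(\R^n)$,
\begin{equation} \label{slice}
 \|\zeta^av^p\|_2\leq\eps\|\zeta^a\Delta v\|_2+C_\eps\|\zeta^af\|_2+C_\eps,
 \qquad f:=(\Delta v+v^p)^+,
\end{equation}
where $C_\eps$ depends only on $n,p,\eps$.

Let $K\geq1$ and take $L,\delta$ from Lemma~\ref{lem}.
Consider a point $x$ at which $\zeta^av^p>(4L)^a$, and put
$\lambda:=v(x)^{-(p-1)/2}$. Then $v(x)^p=\lambda^{-a}$, so $\zeta(x)>4L\lambda$.
Since $|\nabla\zeta|\leq2$, we have $\zeta\geq\zeta(x)/2$ in $B_{L\lambda}(x)$.
Lemma~\ref{lem}, applied to $y\mapsto v(x+\lambda y)/v(x)$, shows that
$$ \avg{|\Delta v|}{B_r(x)}>Kv(x)^p\ \hbox{ for some }r\leq L\lambda,
 \qquad\hbox{or}\qquad \avg{f}{B_{L\lambda}(x)}\geq\delta v(x)^p. $$
Therefore, at every point of $\R^n$,
\begin{equation} \label{pointwise}
 \zeta^av^p\leq\frac{2^a}{K}M(\zeta^a\Delta v)+\frac{2^a}{\delta}M(\zeta^af)
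 +(4L)^a\chi_{B_1}.
\end{equation}
Taking $L^2$ norms, using the Maximal Theorem and choosing $K$ large,
we get \eqref{slice}.

Now take $v=u(\cdot,t)$ and $\eps=1/2$. From here on $C$ depends only on $n$
and $p$. We have $f\leq|u_t|$ and $|\Delta u|\leq u^p+|u_t|$, so that
$\|\zeta^au^p\|_2\leq C\|\zeta^au_t\|_2+C$.
Set $w:=\zeta^{a-2}u$; then $w^p=\zeta^au^p$.
Squaring and integrating over $|t|<1$, we find
\begin{equation} \label{A}
 \iint w^{2p}\leq C\iint\zeta^{2a}u_t^2+C.
\end{equation}

\medskip
{\it Step 2: the local energy inequality.\/}
Let $\phi:=\zeta^{2a}$ and $\psi:=\zeta^{2a-2}$; both are of class $C^2$.
Testing \eqref{eq-u} with $u_t\phi$ and with $u\psi$ gives
\begin{align}
 \iint u_t^2\phi
 &=\iint\Bigl(\frac{|\nabla u|^2}2-\frac{u^{p+1}}{p+1}\Bigr)\phi_t
   -\iint u_t\nabla u\cdot\nabla\phi, \label{E1}\\
 \iint|\nabla u|^2\psi
 &=\iint u^{p+1}\psi+\frac12\iint u^2(\psi_t+\Delta\psi). \label{E2}
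\end{align}
(The formula for $\iint\phi u_t\Delta u$ used in \eqref{E1} does not contain
$\nabla u_t$, so it extends from smooth functions to $u$ by mollification.)
Since $|\phi_t|+|\nabla\phi|\leq C\zeta^{2a-1}$ and $\zeta\leq1$,
the right-hand side of \eqref{E1} is at most
$$ \frac12\iint u_t^2\phi+C\iint(|\nabla u|^2+u^{p+1})\psi. $$
We insert \eqref{E2} and note that $u^{p+1}\psi=w^{p+1}$ and
$u^2|\psi_t+\Delta\psi|\leq Cu^2\zeta^{2a-4}=Cw^2$. Thus
\begin{equation} \label{B}
 \iint\zeta^{2a}u_t^2\leq C\iint(w^{p+1}+w^2).
\end{equation}

\medskip
{\it Step 3: scaling.\/}
Both $p+1$ and $2$ are smaller than $2p$, and $w$ is supported in the unit ball
of $\R^{n+1}$. So \eqref{A}, \eqref{B} and Young's inequality give
$\iint w^{2p}\leq\frac12\iint w^{2p}+C$, that is,
$$ \iint\zeta^{2a}u^{2p}\leq C. $$
The constant does not depend on $u$. Applying this bound to the solutions
$R^{a-2}u(Rx,R^2t)$, $R>0$, we obtain
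$$ \iint\zeta^{2a}\Bigl(\frac xR,\frac t{R^2}\Bigr)u^{2p}(x,t)\,dx\,dt
 \leq CR^{n+2-2a}. $$
As $R\to\infty$, the cutoff increases to $1$ and the right-hand side tends
to $0$. Hence $u\equiv0$.
\qed

\vskip5mm
{\it Proof of Theorem~\ref{thm2}.\/}
By Theorem~\ref{thm1} we may suppose $n\geq3$. We use the theorem of Gidas and
Spruck \cite{GS}: if $1<p<(n+2)/(n-2)$, then zero is the only nonnegative $C^2$
solution of $\Delta v+v^p=0$ in $\R^n$.

Let $s:=(p+1)/p\in(1,2)$. We claim that Lemma~\ref{lem} holds in the present
range of $p$ if \eqref{hyp} and \eqref{concl} are replaced, respectively, by
$$ \avg{|\Delta v|^s}{B_r}\leq K^s\ \hbox{ for all }r\in(0,L]
 \qquad\hbox{and}\qquad \avg{|\Delta v+v^p|}{B_L}\geq\delta. $$
If this fails for some $K$, then there are nonnegative $v_k\in C^2(\R^n)$,
$k\geq2$, with
$$ v_k(0)=1,\qquad \avg{|\Delta v_k|^s}{B_r}\leq K^s\ \hbox{ for }r\leq k,
 \qquad \int_{B_k}|\Delta v_k+v_k^p|\leq\frac1k. $$
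By H\"older's inequality, $v_k$ satisfies \eqref{hyp}, and hence \eqref{mean},
with $L=k$. So $\{v_k\}$ is bounded in $L^1_{loc}$ and, by interior elliptic
estimates, in $W^{2,s}_{loc}$. A subsequence converges weakly in $W^{2,s}_{loc}$,
strongly in $L^1_{loc}$ and almost everywhere to some $v\geq0$,
and \eqref{mean} shows that $v\not\equiv0$.

The functions $v_k^p=(\Delta v_k+v_k^p)-\Delta v_k$ are uniformly integrable on
each ball, so $v_k^p\to v^p$ in $L^1_{loc}$. It follows that
$v^p=-\Delta v\in L^s_{loc}$, and so $v\in L^{p+1}_{loc}$.
The usual bootstrap now applies. If $v\in L^r_{loc}$ with $r\geq p+1$, then
$v\in W^{2,r/p}_{loc}$. By the Sobolev embedding, either $v$ lies in
$L^{r'}_{loc}$ for all finite $r'$, or $1/r$ can be lowered by
$$ \frac2n-\frac{p-1}r\geq\frac2n-\frac{p-1}{p+1}>0. $$
After finitely many steps $v\in W^{2,r}_{loc}$ for all finite $r$, and then
$v\in C^2$ by Schauder's estimates. This contradicts \cite{GS} and proves the
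claim.

The argument of Step~1 now gives \eqref{pointwise} with $f:=|\Delta v+v^p|$ and
with $\bigl(M(|\zeta^a\Delta v|^s)\bigr)^{1/s}$ in place of $M(\zeta^a\Delta v)$.
Since $2/s>1$, the Maximal Theorem again yields \eqref{slice}.
For $v=u(\cdot,t)$ we have $f=|u_t|$, so \eqref{A} follows.
Steps~2 and 3 require only $p>1$ and $n+2<2a$.
\qed

\vskip5mm
{\it Proof of Theorem~\ref{thmU}.\/}
Constants may now depend on $F$ and $\xi$. Normalize $G(0)=0$.
By \eqref{F}, there are $c,C>0$ such that, for $U\in[0,\infty)^m$,
$$ |F(U)|\leq C|U|^p,\quad |G(U)|\leq C|U|^{p+1},\quad
 \xi\cdot F(U)\geq c|U|^p,\quad \xi\cdot U\geq c|U|. $$
Since $p>1$, we may multiply $\xi$ by a small positive number to arrange that
$\xi\cdot F(U)\geq(\xi\cdot U)^p$. If $U$ is a nonnegative solution of
\eqref{eq-U}, then $v:=\xi\cdot U$ is comparable to $|U|$ and satisfies
$$ (\Delta v+v^p)^+\leq|v_t|,\qquad |\Delta v|\leq|v_t|+Cv^p. $$
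Hence \eqref{slice} with a small $\eps$ gives \eqref{A}, with
$w:=\zeta^{a-2}|U|$ and with $|U_t|^2$ in place of $u_t^2$.
Testing \eqref{eq-U} with $U_t\phi$ and $U\psi$ gives the vector forms of
\eqref{E1} and \eqref{E2}, in which the nonlinear terms are $G(U)$ and
$U\cdot F(U)$, respectively. Both are at most $C|U|^{p+1}$ in absolute value,
so \eqref{B} holds too. The system has the same scaling as \eqref{eq-u},
and Step~3 shows that $U\equiv0$.
\qed

\section{Proof of Theorem~\ref{thmbc}}
\label{sec-proof2}

Suppose that $u$ is a bounded positive classical solution of \eqref{eq-bc}.
In this section $\iint$ and $\iint_\partial$ denote integrals over
$\R^n_+\times\R$ and $\partial\R^n_+\times\R$, and $C$ depends only on $n$ and $q$.
If $n=1$, the variable $\tilde x$ and the integration over it are omitted.
For $x_1\geq0$ put
$$ \sigma(x,t):=(1-x_1-|\tilde x|^2-t^2)^+,\qquad
 \psi:=\sigma^k,\qquad \phi:=\sigma^{k+2}, $$
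where $k:=\max\{2n+2,\,q/(q-1)\}$.
Then $\psi_\nu=k\sigma^{k-1}\leq k\psi^{1/q}$ and
$$ \psi_t+\Delta\psi
 =k(k-1)(1+4|\tilde x|^2)\sigma^{k-2}-2k(t+n-1)\sigma^{k-1}\geq\sigma^{k-2}. $$
Testing \eqref{eq-bc} with $\psi$ and using Young's inequality, we get
$$ \iint u(\psi_t+\Delta\psi)+\iint_\partial u^q\psi
 =\iint_\partial u\psi_\nu\leq\frac12\iint_\partial u^q\psi+C. $$
Hence
\begin{equation} \label{L1}
 \iint u\sigma^{k-2}+\iint_\partial u^q\sigma^k\leq C.
\end{equation}
The test functions $u_t\phi$ and $u\psi$ give
$$ \begin{aligned}
 \iint u_t^2\phi&=\frac12\iint|\nabla u|^2\phi_t
   -\frac1{q+1}\iint_\partial u^{q+1}\phi_t-\iint u_t\nabla u\cdot\nabla\phi,\\
 \iint|\nabla u|^2\psi&=\iint_\partial u^{q+1}\psi
   +\frac12\iint u^2(\psi_t+\Delta\psi)-\frac12\iint_\partial u^2\psi_\nu,
\end{aligned} $$
the first identity being justified by mollification in $t$.
We drop the last term, using $\psi_\nu\geq0$, and combine the two identities as
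in Step~2. Together with \eqref{L1} this yields
\begin{equation} \label{diss}
 \iint u_t^2\phi\leq C\iint u^2\sigma^{k-2}+C\iint_\partial u^{q+1}\sigma^k
 \leq C\sup u.
\end{equation}

Let $b:=1/(q-1)$; the assumption on $q$ means that $n-2-b<0$.
The functions $u_R(x,t):=R^bu(Rx,R^2t)$ also solve \eqref{eq-bc},
and \eqref{diss} for $u_R$ reads
$$ \iint u_t^2(x,t)\,\phi\Bigl(\frac xR,\frac t{R^2}\Bigr)\,dx\,dt
 \leq CR^{n-2-b}\sup u. $$
Letting $R\to\infty$, we see that $u=u(x)$.
Now apply \eqref{L1} to $u_R$. Since $\sigma\geq1/2$ when $x_1=0$ and
$|\tilde x|,|t|\leq1/2$, we obtain
$$ \int_{|\tilde x|<R/2}u^q(0,\tilde x)\,d\tilde x\leq CR^{n-2-b}\to0
 \qquad\hbox{as }\ R\to\infty. $$
This is impossible for a positive $u$.
\qed

\end{document}
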